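\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\lo}{\mathtt o}
\newcommand{\lp}{\mathtt p}
\newcommand{\lt}{\mathtt t}
\newcommand{\ly}{\mathtt y}
\newcommand{\lz}{\mathtt z}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}

\title{The Cost of Weights in Approximate Pattern Matching\\[4pt]
\large A Tight $nk$ Lower Bound and a $k^{3.5}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
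Pattern matching with weighted edits asks whether a pattern of length $m$ can be turned into a substring of a text of length $n$ by edits of total weight at most $k$, where each edit weighs at least $1$. The problem is solvable in $O(nm)$ time [Sellers; 1980], and in $\Ot(nk)$ or $\Ot(n+k^4\cdot n/m)$ time [Charalampopoulos, Kociumaka, and Wellnitz; 2025]. The published lower bounds are inherited from computing a single edit distance, and for $k\le m^{1-\Omega(1)}$ they are polynomially smaller than $nk$. For dynamic time warping, the $nk$ bound was recently shown to be optimal [Boneh, Golan, and Kociumaka; 2026]. That proof stores data in run lengths, which can change at no cost. Edit distance has no free operations, so it was unclear whether it faces a similar barrier.

We show that it does. Assuming the hardness of either formula satisfiability or $5$-Orthogonal Vectors, pattern matching with weighted edits requires
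\[
n^{1-o(1)}\cdot\min\{k,\ k^{3.5}/m\}
\]
time. The $\Ot(nk)$-time algorithm is therefore optimal, up to subpolynomial factors, throughout the range $m^{2/5}\le k\le m$. For smaller $k$, the exponent of $k$ lies between $3.5$ and $4$. The bound holds for eight letters and two edit weights, and it rules out every approximation ratio. It also separates the problem from its unweighted version and from computing one weighted edit distance.
\end{abstract}

\section{Introduction}

Approximate pattern matching is the task of finding the parts of a text that resemble a given pattern. Resemblance is usually measured by edit distance. In applications such as sequence analysis and character recognition, some edits are much likelier than others, and the textbook $O(nm)$-time algorithm of Sellers~\cite{Sel80} already allows edits to have different weights.

A \emph{weight function} $w$ over an alphabet $\Sigma$ specifies the cost of deleting each letter, inserting each letter, and substituting each letter by each other letter. As usual in the low-distance regime, $w$ is \emph{normalized}: matches are free and every edit costs at least $1$. We write $\ed^w(P,T')$ for the minimum cost of an alignment of $P$ onto $T'$.

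\begin{problem}[Pattern Matching with Weighted Edits, decision version]\label{prob}
\ \\
\textbf{Input:} A pattern $P\in\Sigma^m$, a text $T\in\Sigma^n$, a threshold $k\ge1$, and a normalized weight function $w$.\\
\textbf{Task:} Decide whether $\ed^w(P,T')\le k$ for some substring $T'$ of $T$.
\end{problem}

For unit weights, Landau and Vishkin~\cite{LV89} solved the problem in $O(nk)$ time, and Cole and Hariharan~\cite{CH02} in $O(n+k^4\cdot n/m)$ time. Up to logarithmic factors, the exponent $4$ was later lowered to $3.5$~\cite{CKW22} and very recently to $3$~\cite{Koc26}. For arbitrary weights, Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW25} obtained the running times $\Ot(nk)$ and $\Ot(n+k^4\cdot n/m)$.\footnote{The notation $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.}

The lower bounds lag far behind. The quadratic hardness of edit distance~\cite{BI18} gives $k^{2-o(1)}\cdot n/m$. The hardness of bounded weighted edit distance~\cite{CKW23} gives roughly $\min\{k^{2.5},\sqrt{mk^3}\}\cdot n/m$, but under the APSP Hypothesis, which has since been refuted~\cite{AV26}. Neither bound uses the freedom to slide the pattern along the text. The authors of~\cite{CKW25} name this gap as their most important open problem. In particular, they ask for a separation between pattern matching and computing one weighted edit distance.

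For dynamic time warping (DTW), the picture is complete. Boneh, Golan, and Kociumaka~\cite{BGK26} showed that, under the Orthogonal Vectors Hypothesis, bounded DTW needs $n^{1-o(1)}k$ time and its pattern matching version needs $n^{1-o(1)}m$ time. Their strings hide $n^{1-o(1)}$ bits in run lengths without raising the distance. This is impossible for edit distance, where a pattern with many approximate occurrences is within $O(k)$ edits of a periodic string~\cite{CKW20}. Our main result shows that an $nk$ barrier arises anyway.

\begin{mtheorem}\label{thm:main}
Assume the Formula Tuple Hypothesis (Hypothesis~\ref{hyp}). Fix constants $\eps>0$ and $0<\mu\le1$, and a constant $\kappa$ with $\frac27\mu<\kappa\le\mu$. No bounded-error algorithm solves all instances of Problem~\ref{prob} with $m=\Theta(n^\mu)$ and $k=\Theta(n^\kappa)$ in time
\[
O\bigl(n^{1-\eps}\cdot\min\{k,\ k^{3.5}/m\}\bigr).
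\]
This holds over eight letters, with every edit of weight $1$ or $k+1$. It remains true if $k+1$ is replaced by any larger weight, including $\infty$.
\end{mtheorem}

The hypothesis follows from the hardness of formula satisfiability, and it also follows from the hardness of $5$-Orthogonal Vectors. For $\kappa\le\frac27\mu$, the stated bound would be sublinear, so nothing is lost by excluding that range. Ignoring subpolynomial factors, the bounds for Problem~\ref{prob} now read as follows.

\begin{center}
\begin{tabular}{c|c|c|c}
range of $k$ & earlier, from APSP & this work & upper bound~\cite{CKW25}\\ \hline
$m^{2/7}<k<m^{2/5}$ & no superlinear bound & $k^{3.5}\,n/m$ & $\min\{nk,\ k^4\,n/m\}$\\
$m^{2/5}\le k\le m^{1/2}$ & $k^{2.5}\,n/m$ & $nk$ & $nk$\\
$m^{1/2}\le k\le m$ & $nk\sqrt{k/m}$ & $nk$ & $nk$
\end{tabular}
\end{center}

\paragraph{Consequences.}
First, the complexity of Problem~\ref{prob} is $n^{1\pm o(1)}k$ for all $m^{2/5}\le k\le m$. Approximation does not help, because our \No\ instances have no alignment that avoids the heavy edits.

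Second, matching is harder than comparing. One weighted edit distance can be computed in $\Ot(m+\sqrt{mk^3})$ time~\cite{CKW23}. For $n=\Theta(m)$, our lower bound is polynomially larger for every exponent in the range $m^{2/7}<k<m$. This is the separation requested in~\cite{CKW25}.

Third, weights make matching harder. For every exponent in the range $m^{2/7}<k<m^{1/2}$, our lower bound is polynomially larger than the $\Ot(n+k^3\cdot n/m)$ time known for unit weights~\cite{Koc26}. That algorithm thus cannot be extended to general weights.

\paragraph{What Makes Weighted Matching Hard?}
Our pattern and text are nearly periodic, and each has only about $k$ irregularities. It is tempting to think that the only relevant events are the $k^2$ collisions of two irregularities. However, an alignment can leave one occurrence of the period and drift slowly to the next. On the way, it can visit an irregularity of the pattern and, much later, one of the text, and it can carry information from one to the other. For each pair of irregularities, we create about $k^{1.5}$ different ways of doing so.

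\paragraph{Scope and Earlier Ideas.}
For $k<m^{2/5}$, we do not determine the exact complexity: a gap of up to $\sqrt k$ remains. Our weight function is asymmetric, violates the triangle inequality, and has large weights, so the result says nothing about metric or unit weights. Our hypothesis is not known to follow from the two-set Orthogonal Vectors Hypothesis used in~\cite{BGK26}.

The idea of forcing an alignment to switch between parallel cheap paths, and of testing the input during the switch, comes from~\cite{BGK26}. Simulating formulas by alignments goes back to~\cite{AHVW16,AB18}, and enumerating tuples through repetitive strings appears in~\cite{ABBK17}. Gorbachev~\cite{Gor26} showed that non-metric weights rule out subquadratic approximation of edit distance when the distance is unbounded.

\paragraph{Computational Model.}
We work in the word RAM with $O(\log n)$-bit words. The reduction is deterministic, so the deterministic version of the hypothesis yields the theorem for deterministic algorithms.

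\section{Technical Overview}

We reduce from the \emph{Formula Tuple} problem. Its input is a De Morgan formula $\varphi$ with $s$ leaves whose variables are split into five groups, together with five lists $A,B,F_1,F_2,F_3$ of assignments, one list per group. The task is to decide whether some choice of one assignment from each list satisfies $\varphi$.

Our alphabet consists of five \emph{skeleton letters} $\lo,\lp,\lt,\lp',\lt'$ and three further letters $\ly,\lz,\#$. The following edits are \emph{allowed} and cost $1$:
\begin{itemize}
\item inserting $\ly$, that is, leaving a $\ly$ of the text unaligned;
\item deleting $\lz$, that is, leaving a $\lz$ of the pattern unaligned;
\item substituting a letter of the pattern by a different skeleton letter of the text, except for the substitutions $\lp\to\lt$ and $\lp'\to\lt'$.
\end{itemize}
All other edits are \emph{forbidden} and cost more than $k$. An alignment is \emph{legal} if it uses no forbidden edit. Main Theorem~\ref{thm:main} rests on the following reduction.

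\begin{theorem}\label{thm:red}
There is a constant $C$ with the following property. Consider a Formula Tuple instance with $s$ leaves and non-empty lists satisfying $|A|\le N$, $|B|\le rN$, and $|F_1|,|F_2|,|F_3|\le S$. Given an integer $m\ge Cs^{10}NS^3$, one can construct in $O(rm)$ time a pattern $P$ of length $\Theta(m)$ and a text $T$ of length $\Theta(rm)$ such that:
\begin{enumerate}
\item for a \Yes\ instance, $P$ has a legal alignment of cost at most $Cs^{10}(N+S^2)$ onto a substring of $T$;
\item for a \No\ instance, $P$ has no legal alignment onto any substring of $T$.
\end{enumerate}
\end{theorem}

For intuition, ignore factors depending on $s$, and let $r=1$, $N=k$, and $S=\sqrt k$. The strings then have length $k^{2.5}$, and they encode $N^2S^3=k^{3.5}$ tuples.

\paragraph{Lanes and Drift.}
Both strings are slightly modified powers of $\ly^DK$, where $K$ is a string of skeleton letters, $D\approx S$, and $|K|\approx S^2$. Aligning whole periods with whole periods is almost free. We call these alignments \emph{lanes}; they play the role of the freeways of~\cite{BGK26}.

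Once an alignment leaves a lane, the letters $\ly$ of the pattern have nothing to match and must consume skeleton letters. The \emph{offset} from the lane therefore grows by exactly $D$ per period, until the next lane is reached about $S$ periods later. The offset divided by $D$ serves as a \emph{clock}. The remainder modulo $D$ is preserved, so it serves as memory: it stores an index $v$ into $F_3$ and a small counter.

\paragraph{Probes and Targets.}
The string $K$ contains about $S$ \emph{probes} $\lp,\lp'$ and about $S$ \emph{targets} $\lt,\lt'$. An offset is illegal if it puts a probe onto a target of the same kind. In this way, about $S$ special letters control about $S^2$ offsets. Each period of a crossing costs only about $S$, so an entire crossing fits in the budget $k\approx S^2$.

\paragraph{Events.}
Each assignment in $A$ becomes an \emph{event} in the pattern: a short schedule of periods that are slightly shorter than usual. Each assignment in $B$ becomes a similar event in the text, with slightly longer periods. An event perturbs the counter at prescribed times. The clock at which the pattern event begins selects an index $u$ into $F_1$, and the clock at which the text event begins selects an index $u'$ into $F_2$. We place the targets so that a crossing is legal exactly when the counter traces a proof that the selected tuple satisfies $\varphi$.

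\paragraph{Forcing a Crossing.}
There are about $NS$ lanes, and each must be blocked, using only $O(N+S)$ further edits. We put one extra target into the text after every $G\approx S$ periods. We put extra probes into the odd periods among $G$ consecutive periods before the pattern's events, and into the even periods among $G$ consecutive periods after them. Every odd lane is then blocked before the events and every even lane after them, so each legal alignment must cross between lanes.

\section{Preliminaries}

We write $[a\dd b]$ and $[a\dd b)$ for intervals of integers, and we index strings and lists from $0$. An \emph{alignment} of $P$ onto $T'$ is a non-crossing matching between their positions. A pair of aligned letters is a match or a substitution. Unaligned letters of $P$ are deleted, and unaligned letters of $T'$ are inserted. The cost of the alignment is the total weight of these edits.

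\paragraph{The Hypothesis.}
\begin{hypothesis}[Formula Tuple Hypothesis]\label{hyp}
There are no constants $\eps,c>0$ such that a bounded-error algorithm solves Formula Tuple, for formulas with $s$ leaves and five lists of length $n$, in time $O(n^{5-\eps}s^c)$.
\end{hypothesis}

Suppose that Hypothesis~\ref{hyp} fails. Splitting the variables into five groups and listing all partial assignments~\cite{Wil05} then decides the satisfiability of formulas with $\nu$ variables in time $2^{(1-\Omega(1))\nu}s^{O(1)}$. Moreover, the orthogonality of five vectors in $\{0,1\}^d$ is expressed by a formula with $5d$ leaves, so $5$-Orthogonal Vectors is solved in time $n^{5-\Omega(1)}d^{O(1)}$. The hardness of either problem thus implies Hypothesis~\ref{hyp}; see~\cite{AHVW16,AB18,ABDN18} for background.

\paragraph{Track Programs.}
A \emph{track program} has \emph{stages} $c\in[1\dd M]$. Stage $c$ has a set $\Lambda_c$ of non-negative integers, called \emph{levels}. It may also have a \emph{test}, which consists of a level $\nu_c$ and a literal $L_c$. A \emph{walk} is a sequence $\lambda_0,\ldots,\lambda_M$ with $\lambda_0=0$ and $\lambda_c-\lambda_{c-1}\in\{0,1\}$ for all $c$. It is \emph{accepting} for an assignment if, for each stage $c$,
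\begin{itemize}
\item $\lambda_c\in\Lambda_c$, and
\item if the stage has a test and $\lambda_{c-1}=\nu_c$, then $L_c$ is true.
\end{itemize}

\begin{lemma}\label{lem:program}
Given a De Morgan formula $\varphi$ with $s$ leaves, one can construct in $O(s^3)$ time a track program with $M=O(s^2)$ stages that has an accepting walk exactly for the assignments satisfying $\varphi$.
\end{lemma}
\begin{proof}
We proceed by induction on $\varphi$. Each program has a \emph{height} $h\le\min\{2s-2,M\}$ such that all its levels lie in $[0\dd h]$ and its last set is $\{h\}$. A literal becomes one stage with set $\{0\}$ that tests the literal at level $0$.

Let $\Pi_1,\Pi_2$ be programs of heights $h_1,h_2$ for $\varphi_1,\varphi_2$. For $\varphi_1\wedge\varphi_2$, we append to $\Pi_1$ a copy of $\Pi_2$ with all levels raised by $h_1$. For $\varphi_1\vee\varphi_2$, we set $h=h_1+h_2+2$ and concatenate four parts:
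\begin{enumerate}
\item stages without tests, with sets $\{0,i\}$ for $i=1,\ldots,h_1+2$;
\item the program $\Pi_1$, with $h_1+2$ added as an element to each set;
\item the program $\Pi_2$ with all levels raised by $h_1+2$, and with $h_1$ added as an element to each set;
\item stages without tests, with sets $\{i,h\}$ for $i=h_1+1,\ldots,h$.
\end{enumerate}
After the first part, a walk is at level $0$ or $h_1+2$, and both are attainable. No set in the two middle parts contains $h_1+1$, and no set in the second part contains $h_1+3$. Hence a walk at level $0$ must follow $\Pi_1$ and then wait, untested, at level $h_1$. A walk at level $h_1+2$ must wait, untested, and then follow $\Pi_2$. The last part lets both walks finish at level $h$. Each gate adds $O(s)$ stages, and each set has $O(s)$ elements.
\end{proof}

Every walk has $\lambda_{c-1}<M$. We may therefore give each stage without a test a vacuous one, with $\nu_c=M$ and any literal of $\varphi$. From now on, all stages have tests and all levels lie in $[0\dd M]$.

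\section{Lower Bound for Pattern Matching with Weighted Edits}

We prove Theorem~\ref{thm:red} in Section~\ref{sec:red} and derive Main Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\subsection{Reduction}\label{sec:red}

Until Section~\ref{sec:complete}, we assume $r=1$. By repeating list entries and doubling $S$, we may assume that $|A|=|B|=N$, that $|F_1|=|F_2|=|F_3|=S$ is even, and that $F_2[2j]=F_2[2j+1]$ for all $j$. Fix the track program of Lemma~\ref{lem:program}.

Stage $c$ is a \emph{text stage} if the variable of $L_c$ belongs to the group of $B$ or $F_2$. Otherwise, it is a \emph{pattern stage}. For an entry $f$ of any list, set $\bit_c(f)=0$ if $f$ assigns the variable of $L_c$ and makes $L_c$ true, and set $\bit_c(f)=1$ otherwise. Thus, under a tuple $(a,b,f_1,f_2,f_3)$, the literal $L_c$ is false if and only if
\begin{equation}\label{eq:bits}
\begin{aligned}
\bit_c(a)=\bit_c(f_1)=\bit_c(f_3)=1&\quad\text{for a pattern stage},\\
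\bit_c(b)=\bit_c(f_2)=\bit_c(f_3)=1&\quad\text{for a text stage}.
\end{aligned}
\end{equation}

\subsubsection{Gadgets}

We use the parameters
\[
\Delta=M+1,\qquad E=4\Delta M,\qquad W=4E,\qquad X=(M+1)W,\qquad D=SX.
\]
For $c\in[1\dd M+1]$, define
\[
\theta_c=2S+1+3S(c-1)\qquad\text{and}\qquad R_c=3E+3\Delta(c-1).
\]
Stage $c$ will begin at clock $\theta_c$, with the counter equal to $R_c$ plus the current level. Finally, set $H=\theta_{M+1}+3$, $q=HD$, and $G=4H$. We will repeatedly use the inequalities
\begin{equation}\label{eq:ineq}
3\Delta M+M<E\qquad\text{and}\qquad D\ge16E.
\end{equation}

\paragraph{The Template.}
The \emph{template} $K$ has length $q$ and consists of the letter $\lo$, except at the following positions.
\begin{itemize}
\item \emph{Probes.} For each $v\in[0\dd S)$, position $(S-1-v)X$ holds $\lp'$. For each stage $c$ with $\bit_c(F_3[v])=1$, position $(S-1-v)X+cW$ holds $\lp$.
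\item \emph{Walls.} A wall at clock $i$ has a set of \emph{doors} in $[0\dd W)$. For each $e\in[0\dd X)$ such that $W-1-e$ is not a door, position $iD+(S-1)X+e$ holds $\lt'$. There are walls at clocks $1$, $S+1$, and $\theta_1$, with the single doors $0$, $E$, and $3E$, respectively. For each stage $c$, there is also a wall at clock $\theta_{c+1}$ with doors $\{R_{c+1}+\lambda:\lambda\in\Lambda_c\}$.
\item \emph{Tests.} For a stage $c$ and $j\in[0\dd S)$, let $f_c(j)$ be $\bit_c(F_1[j])$ for a pattern stage and $\bit_c(F_2[j])$ for a text stage. If $f_c(j)=1$, then $\lt$ occurs at position
\[
(\theta_c+1+j)D+(S-1)X+cW+\bigl(W-1-(R_c+2\Delta+\nu_c)\bigr).
\]
\end{itemize}
By~\eqref{eq:ineq}, all doors and all values $R_c+2\Delta+\nu_c$ lie in $[0\dd W)$. The probes lie in $[0\dd D)$. The targets of clock $i$ lie in $[iD\dd(i+1)D)$, and no clock is used twice. Hence all the listed positions are distinct, and the last $2D$ letters of $K$ are $\lo$.

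An offset $x\ge0$ is \emph{blocked} if $(K[j],K[j+x])$ equals $(\lp,\lt)$ or $(\lp',\lt')$ for some $j$ with $j+x<q$.

\begin{lemma}\label{lem:blocked}
Let $x=iD+vX+e$ with $i\ge0$, $v\in[0\dd S)$, and $e\in[0\dd X)$, and let $g=W-1-e$. Consider the conditions:
\begin{enumerate}
\item[(W)] there is a wall at clock $i$, and $g$ is not one of its doors;
\item[(T)] $i=\theta_c+1+j$, $g=R_c+2\Delta+\nu_c$, and $f_c(j)=\bit_c(F_3[v])=1$ for some stage $c$ and $j\in[0\dd S)$.
\end{enumerate}
Condition (W) implies that $x$ is blocked. If $g\ge0$, then $x$ is blocked if and only if (W) or (T) holds.
\end{lemma}
\begin{proof}
Adding $x$ to the position of the probe $\lp'$ with index $v'$ gives $iD+(S-1)X+(v-v')X+e$. Each $\lt'$ has a position $i'D+(S-1)X+e'$ with $e'\in[0\dd X)$. Comparing the two modulo $X$ and then modulo $D$ shows that they agree exactly when $e=e'$, $v=v'$, and $i=i'$. So some $\lp'$ meets some $\lt'$ if and only if (W) holds.

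Now suppose that $g\ge0$, that is, $e<W$. The probe $\lp$ with indices $v',c$ is moved to $iD+(S-1)X+(v-v')X+cW+e$, where $cW+e<X$. Each $\lt$ has a position $i'D+(S-1)X+c'W+e'$ with $e'<W$ and $c'\le M$. These agree exactly when $e=e'$, $c=c'$, $v=v'$, and $i=i'$. So some $\lp$ meets some $\lt$ if and only if (T) holds.
\end{proof}

\paragraph{Periods.}
Both strings are concatenations of \emph{periods}. A period consists of $\ly^D$ followed by its \emph{body}. A \emph{plain} period has body $K$. We use the following modifications.
\begin{itemize}
\item A pattern period with \emph{shift} $\alpha$ has the last $\alpha$ letters of its body removed.
\item A text period with \emph{shift} $\beta$ has $\lo^\beta$ appended to its body.
\item A pattern period with a \emph{choice} has the last letter of its body replaced by $\lz$.
\item A period with an \emph{anchor} has position $q-2D$ of its body replaced by $\lp'$ in the pattern, and by $\lt'$ in the text.
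\end{itemize}
No period receives more than one modification. The shift is $0$ unless specified, and it never exceeds $2E$. In particular, every body contains all probes and targets of $K$ at their original positions.

\paragraph{Events.}
An event is a sequence of $H$ periods, numbered from $0$, that are plain except as follows.

The \emph{pattern event} of $a\in A$ has shift $E$ in period $0$. For each pattern stage $c$, it has shifts
\[
\Delta(1+\bit_c(a))\quad\text{and}\quad\Delta(2-\bit_c(a))
\]
in periods $\theta_c-1$ and $\theta_c$, respectively. For every stage $c$ of either kind, it has a choice in period $\theta_c-1+2S$.

The \emph{text event} of $b\in B$ has shift $2E$ in period $0$. For each text stage $c$, it has shifts
\[
\Delta(1+\bit_c(b))\quad\text{and}\quad\Delta(2-\bit_c(b))
\]
in periods $\theta_c-1-S$ and $\theta_c-S$, respectively.

We call the shift in period $0$ the \emph{start} of the event, and the two shifts of a stage its \emph{pulse}. The pulses of one pattern event and one text event sum to $3\Delta M$.

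\paragraph{The Strings.}
A \emph{slot} is a sequence of $G=4H$ periods. A slot that carries an event has it in periods $[2H\dd3H)$. Fix an integer $h\ge1$, which is used only for padding.

The pattern $P$ consists of $h$ plain slots, $N+2$ \emph{active} slots, and $h$ plain slots. Active slot $0$ has anchors in its odd periods, and active slot $N+1$ has anchors in its even periods. For $i\in[0\dd N)$, active slot $i+1$ carries the event of $A[i]$.

The text $T$ consists of $h$ plain slots, $2N+2$ active slots, and $h$ plain slots. Active slot $j$ has an anchor in its period $0$ and carries the event of $B[j\bmod N]$.

All remaining periods are plain. We number the periods of each string consecutively from $0$. The text has $NG$ more periods than the pattern. In either string, any $H$ consecutive periods meet at most one event.

\subsubsection{The Structure of Legal Alignments}

Consider a legal alignment of $P$ onto a substring of $T$. Every skeleton letter of that substring is aligned, and so is every letter of $P$ other than $\lz$. Aligned body letters of $P$ are aligned with skeleton letters. Thus consecutive body letters of a pattern period consume consecutive skeleton letters of $T$, except that a final $\lz$ may be deleted.

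Suppose that the first body letter of pattern period $t$ is aligned with position $x_t$ in the body of text period $t+\ell_t$. We call $\ell_t$ the \emph{lane} and $x_t$ the \emph{offset} of period $t$. Let $\sigma_t$ be the sum of the shifts of these two periods, plus $1$ if pattern period $t$ has a deleted $\lz$. Then $0\le\sigma_t\le3E\le D/2$.

\begin{lemma}\label{lem:dynamics}
No offset $x_t$ is blocked. Moreover, if $t$ is not the last period of $P$, then the following hold.
\begin{enumerate}
\item[(a)] If $x_t<D$, then $\ell_{t+1}=\ell_t$ and $x_{t+1}<2D$.
\item[(b)] If $0<x_t-\sigma_t<q-D$, then $\ell_{t+1}=\ell_t$ and $x_{t+1}=x_t-\sigma_t+D$.
\item[(c)] If $x_t\ge D$, then either $\ell_{t+1}=\ell_t$ and $x_{t+1}\ge x_t+D/2$, or $\ell_{t+1}=\ell_t+1$ and $x_{t+1}<D$.
\end{enumerate}
In particular, all lanes lie in $[0\dd NG]$.
\end{lemma}
\begin{proof}
A blocked offset would force one of the two forbidden substitutions.

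Number the skeleton letters of $T$ consecutively so that the body of text period $t+\ell_t+1$ begins at index $0$. Let $q'\ge q$ be the length of that body. After the body of pattern period $t$, the next unused skeleton letter has index $x_t-\sigma_t\in[-D/2\dd q)$.

The pattern continues with $\ly^D$. Each of these letters either consumes the next skeleton letter or is matched with a $\ly$ of the text. The latter is possible only when the next skeleton letter begins a body. Among the indices that can be reached, this happens only at $0$ and $q'$. Let $x'$ be the index of the next unused skeleton letter after $\ly^D$. Then
\[
\max\{0,\,x_t-\sigma_t\}\le x'\le x_t-\sigma_t+D,
\]
and $x'\ge\min\{q',\,x_t-\sigma_t+D\}$ whenever $x_t-\sigma_t>0$. If $x'<q'$, then $\ell_{t+1}=\ell_t$ and $x_{t+1}=x'$. Otherwise, $\ell_{t+1}=\ell_t+1$ and $x_{t+1}=x'-q'<D$. Claims (a)--(c) follow.

By (a) and (c), lanes never decrease. The first lane is non-negative, and the last is at most $NG$ because the text has only $NG$ extra periods.
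\end{proof}

We next describe an ideal crossing between two lanes. Fix $a\in A$, $b\in B$, indices $u,u',v\in[0\dd S)$, and a walk $\lambda$. Label consecutive periods by \emph{clocks}. Let the event of $a$ start at clock $1+u$, and let the event of $b$ start at clock $S+1+u'$. Delete the $\lz$ of stage $c$ if and only if $\lambda_c=\lambda_{c-1}+1$. The \emph{counter} $g_i$ is the sum of the shifts of these two events at clocks smaller than $i$, plus the number of deletions at those clocks. By~\eqref{eq:ineq}, we have $0\le g_i<W$. Define
\begin{equation}\label{eq:ideal}
x^{(i)}=iD+vX+W-1-g_i\qquad\text{for }i\in[0\dd H).
\end{equation}

\begin{lemma}\label{lem:ideal}
The offset $x^{(i)}$ can be blocked only if $i\in[1\dd\theta_{M+1}]$. None of the offsets $x^{(i)}$ is blocked if and only if $\lambda$ is accepting for the tuple $(a,b,F_1[u],F_2[u'],F_3[v])$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:blocked} applies to $x^{(i)}$ with $g=g_i$, which gives the first claim.

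For stage $c$, let $u_c=u$ and $d_c=\bit_c(a)$ if it is a pattern stage. Let $u_c=u'$ and $d_c=\bit_c(b)$ if it is a text stage. In both cases, the pulse occurs at clocks $\theta_c+u_c$ and $\theta_c+u_c+1$. The choice occurs at clock $\theta_c+2S+u$. All three clocks lie in $[\theta_c\dd\theta_{c+1})$. Therefore,
\[
g_1=0,\qquad g_{S+1}=E,\qquad g_{\theta_1}=3E,\qquad g_{\theta_{c+1}}=R_{c+1}+\lambda_c.
\]
So (W) fails at all clocks if and only if $\lambda_c\in\Lambda_c$ for every $c$.

Now consider a test clock $i=\theta_c+1+j$ with $j\in[0\dd S)$. It precedes the choice of stage $c$, so
\[
g_i=R_c+\lambda_{c-1}+
\begin{cases}
0&\text{if }j<u_c,\\
\Delta(1+d_c)&\text{if }j=u_c,\\
3\Delta&\text{if }j>u_c.
\end{cases}
\]
Both $\lambda_{c-1}$ and $\nu_c$ lie in $[0\dd\Delta)$. Hence $g_i=R_c+2\Delta+\nu_c$ exactly when $j=u_c$, $d_c=1$, and $\lambda_{c-1}=\nu_c$. Thus (T) holds at some clock of stage $c$ if and only if $\lambda_{c-1}=\nu_c$ and $d_c=f_c(u_c)=\bit_c(F_3[v])=1$. By~\eqref{eq:bits}, this means that $\lambda_{c-1}=\nu_c$ and $L_c$ is false.
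\end{proof}

\subsubsection{YES Instances}

\begin{lemma}\label{lem:yes}
If some tuple satisfies $\varphi$, then $P$ has a legal alignment of cost $O(M^2N+M^5S^2)$ onto a substring of $T$.
\end{lemma}
\begin{proof}
Let $(A[i^*],B[j^*],F_1[u],F_2[u'],F_3[v])$ satisfy $\varphi$, and let $\lambda$ be an accepting walk for it. Since the entries of $F_2$ are doubled, we may assume that $u'\equiv u\pmod2$. Choose $j\in[i^*+2\dd i^*+N+1]$ with $j\equiv j^*\pmod N$, and set
\[
\ell=(j-i^*-1)G+u-u'-S.
\]
Then $\ell$ is even and $0<\ell<NG$.

Assign consecutive clocks to the periods of $P$ so that the event of $A[i^*]$ starts at clock $1+u$. On lane $\ell$, the event in active text slot $j$ then starts at clock $S+1+u'$. The pattern periods with clocks in $[-1\dd H]$ lie in active slot $i^*+1$. Their partners on lanes $\ell$ and $\ell+1$ lie among periods $[2H-2S-1\dd3H+1]$ of active text slot $j$. So none of these periods has an anchor, and they meet no other events.

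We prescribe the lane and offset of every period:
\begin{itemize}
\item lane $\ell$ and offset $0$ at negative clocks;
\item lane $\ell$ and offset $x^{(i)}$ from~\eqref{eq:ideal} at each clock $i\in[0\dd H)$;
\item lane $\ell+1$ and offset $0$ from clock $H$ on.
\end{itemize}
The choices of the selected event follow $\lambda$. Every other $\lz$ is substituted by a skeleton letter. The first $\ly^D$ is matched exactly, and every text letter $\ly$ that is passed without being matched is inserted.

We first check that the blocks $\ly^D$ can realize these offsets. Between two periods of offset $0$ on the same lane, $\sigma_t$ copies of $\ly$ consume skeleton letters and the remaining copies are matched. There are no shifts at clocks $-1$ and $0$. To enter clock $0$, we match $D-x^{(0)}$ copies, and the remaining $x^{(0)}$ copies consume skeleton letters; note that $0<x^{(0)}<D$. To enter clocks $1,\ldots,H-1$, all $D$ copies consume skeleton letters, which agrees with~\eqref{eq:ideal}. Both events have finished their modifications by clock $\theta_{M+1}$. To enter clock $H$, we let $q-x^{(H-1)}\in[1\dd D]$ copies consume skeleton letters and match the rest. The text is long enough because $\ell+1\le NG$.

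It remains to exclude the substitutions $\lp\to\lt$ and $\lp'\to\lt'$. At offset $0$, they can arise only from two anchors. Text anchors occur only in even periods. The first group of pattern anchors occurs in odd periods and is traversed on the even lane $\ell$. The second group occurs in even periods and is traversed on the odd lane $\ell+1$. So no two anchors meet. At clocks in $[0\dd H)$, there are no anchors, and no offset is blocked by Lemma~\ref{lem:ideal}. A probe that reaches the next text period lands among the first $D$ letters of its body, which contain no targets. The alignment is therefore legal.

Finally, we bound the cost. At offset $0$, each of the $O(N)$ events costs $O(E)=O(M^2)$, and the anchors cost $O(N+G)$ in total. The template has $O(MS+MX)=O(MD)$ letters other than $\lo$. Hence each of the $O(H)$ periods of the crossing costs $O(MD)$. Since $H=O(MS)$ and $D=O(M^3S)$, the total is $O(M^2N+M^5S^2)$.
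\end{proof}

\subsubsection{NO Instances}

We show that any alignment that reaches the first wall must perform an ideal crossing, and then that every legal alignment reaches this wall.

\begin{lemma}\label{lem:crossing}
Suppose that a legal alignment has $x_t\in[D\dd2D)$ for a period $t$ that is followed by at least $H$ further periods of $P$. Then some tuple satisfies $\varphi$.
\end{lemma}
\begin{proof}
Give period $t+i-1$ the clock $i$, for $i\in[1\dd\theta_{M+1}]$. Write $x_t=D+vX+e$ with $v\in[0\dd S)$ and $e\in[0\dd X)$. The offset $x_t$ is not blocked, so Lemma~\ref{lem:blocked} and the wall at clock $1$ give $e=W-1$.

These pattern periods meet at most one pattern event, and their partners on lane $\ell_t$ meet at most one text event. Let $g_i$ be the total of the shifts of these periods and of the deleted letters $\lz$ at clocks $[1\dd i)$. Then $g_i\le3E+3\Delta M+M<W$. By induction using Lemma~\ref{lem:dynamics}(b), the alignment stays on lane $\ell_t$, and its offset at clock $i$ is
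\[
iD+vX+W-1-g_i.
\]

The walls at clocks $S+1$ and $\theta_1=2S+1$ now force $g_{S+1}=E$ and $g_{\theta_1}=3E$. Pulses and deletions contribute less than $E$ in total, by~\eqref{eq:ineq}. The increase by exactly $E$ during clocks $[1\dd S]$ cannot include a text start, which contributes $2E$. It must therefore include the start of a pattern event, at some clock $1+u$ with $u\in[0\dd S)$. The increase by $2E$ during clocks $[S+1\dd2S]$ must then include the start of a text event, at some clock $S+1+u'$ with $u'\in[0\dd S)$.

Let these be the events of $a\in A$ and $b\in B$. No other event affects the clocks under consideration. Let $\lambda_c$ be the number of letters $\lz$ deleted in the first $c$ stages of the pattern event. The offsets at clocks $[1\dd\theta_{M+1}]$ are then exactly those of~\eqref{eq:ideal} for $a,b,u,u',v,\lambda$. None is blocked, so $\lambda$ is accepting by Lemma~\ref{lem:ideal}. By Lemma~\ref{lem:program}, the tuple $(a,b,F_1[u],F_2[u'],F_3[v])$ satisfies $\varphi$.
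\end{proof}

\begin{lemma}\label{lem:no}
If no tuple satisfies $\varphi$, then $P$ has no legal alignment onto a substring of $T$.
\end{lemma}
\begin{proof}
Suppose that a legal alignment exists. By Lemma~\ref{lem:crossing}, no offset lies in $[D\dd2D)$, except possibly in the last $H$ periods.

All offsets are smaller than $q+D=(H+1)D$. By Lemma~\ref{lem:dynamics}(c), some period $t_0\le2H+1$ thus has $x_{t_0}<D$. By Lemma~\ref{lem:dynamics}(a), from period $t_0$ until just before the last $H$ periods, all offsets are smaller than $D$ and the lane is a fixed $\ell\in[0\dd NG]$. The pattern begins and ends with at least $4H$ plain periods. So this range contains all active slots and the period following them.

Consider active pattern slot $0$ if $\ell$ is odd, and active pattern slot $N+1$ if $\ell$ is even. This slot contains a period $t$ with $t+\ell\equiv0\pmod G$. Since $G$ is even, $t$ has the parity of $\ell$, so period $t$ has an anchor. Since $\ell\in[0\dd NG]$, text period $t+\ell$ is period $0$ of an active slot, so it has an anchor too. Neither period has a shift or a choice, so $\sigma_t=0$.

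If $x_t=0$, the two anchors are aligned, which is the forbidden substitution $\lp'\to\lt'$. If $0<x_t<D$, then Lemma~\ref{lem:dynamics}(b) gives $x_{t+1}=x_t+D>D$. Both cases are contradictions.
\end{proof}

\subsubsection{Completing the Reduction}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Split $B$ into $r$ lists of length $N$, repeating entries if necessary. The pattern $P$ does not depend on the entries of $B$. Construct the texts $T_1,\ldots,T_r$ for these lists, and set $T=T_1\#T_2\#\cdots\#T_r$. The letter $\#$ does not occur in $P$, and it can neither be inserted nor result from a substitution. Every legal alignment therefore stays inside one $T_i$. Both claims follow from Lemmas~\ref{lem:yes} and~\ref{lem:no}, because $M=O(s^2)$.

A plain slot has length $J=G(q+D)=O(M^5S^3)=O(s^{10}S^3)$, and every slot has length $\Theta(J)$. For a sufficiently large constant $C$, we have $NJ\le m$. With $h=\lceil m/J\rceil$, the pattern and each $T_i$ have length $\Theta((h+N)J)=\Theta(m)$. The strings can be written down in time proportional to their length.
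\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Set
\[
\rho=\min\Bigl\{\frac\kappa2,\ \frac{\mu-\kappa}3\Bigr\}
\qquad\text{and}\qquad
\xi=1-\mu+2\kappa+3\rho=1+\min\{\kappa,\ 3.5\kappa-\mu\}.
\]
Since $\kappa>\frac27\mu$, we have $\xi>1$. Suppose that an algorithm solves the instances in the theorem in time $O(n^{\xi-\eps})$, which is the stated bound. By decreasing $\eps$, we may assume that $\eps\le\xi-1$. Let $\eta=\eps/10$, so that $\eta<\kappa$.

Consider a Formula Tuple instance with $s$ leaves and five lists of length $n$. If $s>n^{\eta/20}$, exhaustive search takes $O(n^5s)=s^{O(1)}$ time. Otherwise, $s^{10}\le n^{\eta/2}$, and we choose
\[
m=\lceil n^\mu\rceil,\quad k=\lceil n^\kappa\rceil,\quad r=\lceil n^{1-\mu}\rceil,\quad N=\lceil n^{\kappa-\eta}\rceil,\quad S=\lceil n^{\rho-\eta}\rceil.
\]
We have $S=O(n^\rho)$ and $\kappa+3\rho\le\mu$, so $s^{10}NS^3=o(m)$. We also have $S^2=O(N)$, so $s^{10}(N+S^2)=o(k)$.

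Partition the five lists into groups of size at most $N$, $rN$, $S$, $S$, and $S$, respectively. All these sizes are $O(n)$, so the number of combinations of groups is
\[
O\Bigl(\frac{n^5}{rN^2S^3}\Bigr)=O(n^{5-\xi+5\eta}).
\]
For large $n$, Theorem~\ref{thm:red} applies to each combination. In $O(n)$ time, it produces a pattern of length $\Theta(n^\mu)$ and a text of length $\Theta(n)$. If the combination contains a satisfying tuple, some alignment costs at most $k$. Otherwise, every alignment uses a forbidden edit and costs more than $k$.

We run the assumed algorithm on each of these instances $O(\log n)$ times and take majority answers. With probability at least $2/3$, all answers are correct. The total time is
\[
O\bigl(n^{5-\xi+5\eta}\cdot n^{\xi-\eps}\log n\bigr)=O(n^{5-\eps/2}\log n),
\]
which contradicts Hypothesis~\ref{hyp}. The argument uses only that forbidden edits cost more than $k$.
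\end{proof}

\begin{thebibliography}{ABBK17}\small

\bibitem[AB18]{AB18} A.~Abboud and K.~Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018.

\bibitem[ABBK17]{ABBK17} A.~Abboud, A.~Backurs, K.~Bringmann, and M.~K\"unnemann. Fine-grained complexity of analyzing compressed data: Quantifying improvements over decompress-and-solve. FOCS 2017.

\bibitem[ABDN18]{ABDN18} A.~Abboud, K.~Bringmann, H.~Dell, and J.~Nederlof. More consequences of falsifying SETH and the orthogonal vectors conjecture. STOC 2018.

\bibitem[AHVW16]{AHVW16} A.~Abboud, T.~D.~Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends. STOC 2016.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BGK26]{BGK26} I.~Boneh, S.~Golan, and T.~Kociumaka. Dynamic time warping in the low-distance regime. arXiv:2609.40249, 2026.

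\bibitem[BI18]{BI18} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). SIAM J. Comput., 2018.

\bibitem[CH02]{CH02} R.~Cole and R.~Hariharan. Approximate string matching: A simpler faster algorithm. SIAM J. Comput., 2002.

\bibitem[CKW20]{CKW20} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate pattern matching: A unified approach. FOCS 2020.

\bibitem[CKW22]{CKW22} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster pattern matching under edit distance. FOCS 2022. arXiv:2204.03087.

\bibitem[CKW23]{CKW23} A.~Cassis, T.~Kociumaka, and P.~Wellnitz. Optimal algorithms for bounded weighted edit distance. FOCS 2023. arXiv:2305.06659.

\bibitem[CKW25]{CKW25} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Pattern matching under weighted edit distance. FOCS 2025. arXiv:2510.17752.

\bibitem[Gor26]{Gor26} E.~Gorbachev. Edit distance approximation: Subquadratic factor three and Monge approximation schemes. arXiv:2610.01311, 2026.

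\bibitem[Koc26]{Koc26} T.~Kociumaka. Pattern matching with edits in $\Ot(n+k^3\cdot n/m)$ time. arXiv:2611.37493, 2026.

\bibitem[LV89]{LV89} G.~M.~Landau and U.~Vishkin. Fast parallel and serial approximate string matching. J. Algorithms, 1989.

\bibitem[Sel80]{Sel80} P.~H.~Sellers. The theory and computation of evolutionary distances: Pattern recognition. J. Algorithms, 1980.

\bibitem[Wil05]{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theor. Comput. Sci., 2005.

\end{thebibliography}
\end{document}
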